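\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem*{ai}{AI Declaration}

\title{The List Edge Colouring Conjecture is Nearly True for Sparse Multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the list chromatic index of a multigraph with $n$ vertices and maximum degree $\Delta$ exceeds its chromatic index by at most $O(d\log^2\Delta+\log n)$, where $d$ is the degeneracy of the underlying simple graph. The same bound holds for the gap between the list total chromatic number and the total chromatic number. In particular, both gaps are at most polylogarithmic for planar multigraphs, with no restriction on the edge multiplicities.
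\end{abstract}

\section{Introduction}

An \emph{edge colouring} of a loopless multigraph $G$ gives distinct colours to any two edges with a common endpoint. The \emph{chromatic index} $\chi'(G)$ is the fewest colours with which this can be done. The \emph{list chromatic index} $\chi'_\ell(G)$ is the least $k$ such that it can be done whenever each edge has to take its colour from its own list of $k$ colours. Colouring the vertices as well, with adjacent or incident elements coloured differently, leads in the same way to the \emph{total chromatic number} $\chi''(G)$ and the \emph{list total chromatic number} $\chi''_\ell(G)$. The \emph{underlying graph} of $G$ is obtained by keeping one edge from each class of parallel edges. A graph is \emph{$d$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $d$. We write $\Delta$ for the maximum degree, and logarithms are to base two.

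The \emph{List Edge Colouring Conjecture (LECC)} asserts that every multigraph satisfies
\[\chi'_\ell(G)=\chi'(G);\]
see~\cite{BKW} for its history. The analogous conjecture for total colourings~\cite{BKW,JMS,HiltonJohnson} was recently disproved by Noel~\cite{Noel}, and more counterexamples were found in~\cite{CGMN}. Noel raised the problem of how large $\chi''_\ell(G)-\chi''(G)$ can be, and asked whether it is at most one for all multigraphs. As he pointed out, a gap of three would refute the LECC.

The LECC is known for bipartite multigraphs~\cite{Galvin}, line-perfect multigraphs~\cite{PetersonWoodall}, multicircuits~\cite{Woodall}, regular planar multigraphs with $\chi'=\Delta$~\cite{EllinghamGoddyn} and various complete graphs~\cite{HaggkvistJanssen,Jafari}, among other classes. Kahn proved that it holds asymptotically, first for simple graphs~\cite{Kahn96} and then for multigraphs~\cite{Kahn00}. For simple graphs, Molloy and Reed~\cite{MolloyReed} reduced the additive error to $O(\sqrt{\Delta}\log^4\Delta)$.

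For a $d$-degenerate simple graph, greedy colouring already gives $\chi'_\ell\leq\Delta+d-1$. Parallel edges make the problem quite different. A triangle whose edges have multiplicity $\Delta/2$ needs $3\Delta/2$ colours, and so no function of $\Delta$ and $d$ can approximate the chromatic index well. Even for planar multigraphs, we know of no published bound on $\chi'_\ell-\chi'$ that is better than the $o(\Delta)$ which follows from~\cite{Kahn00}.

Our main result is that the error is polylogarithmic whenever the underlying graph is sparse.

\begin{thm}
\label{th:main}
If $G$ is a multigraph with $n$ vertices and at least one edge whose underlying graph is $d$-degenerate, then
\[\chi'_\ell(G)\leq \chi'(G)+72\,d\log^2(\chi'(G)+2)+16\log n.\]
\end{thm}

Since $\chi'(G)<2\Delta$, the error is $O(\log^2\Delta+\log n)$ for planar multigraphs, for multigraphs in any fixed proper minor-closed class, and for multigraphs in which every vertex has a bounded number of distinct neighbours. Colouring the vertices greedily before the edges shows that $\chi''_\ell(G)\leq\chi'_\ell(G)+2$. As $\chi'(G)\leq\chi''(G)$, we also get a bound for Noel's problem.

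\begin{cor}
Under the hypotheses of Theorem~\ref{th:main},
\[\chi''_\ell(G)\leq \chi''(G)+72\,d\log^2(\chi'(G)+2)+16\log n+2.\]
\end{cor}

These results settle neither the LECC nor Noel's question, and they say nothing new about simple graphs.

The proof uses the polynomial method of Alon and Tarsi~\cite{AlonTarsi}, for which the usual obstacle is cancellation between colourings of opposite signs~\cite{EllinghamGoddyn}. We find a colouring that can be recognised by asking each vertex a few questions of the form ``which of your edges have a colour that comes before this one?'' We then show that the exponents of a monomial can ask these questions, at the price of a constant number of extra colours for each question put to the busiest vertex. All colourings that contribute to this monomial have the same sign.

Three ingredients have earlier sources. Isolating terms by leaving gaps in the exponents at a vertex is an idea of Janssen~\cite{Janssen} and of H\"aggkvist and Janssen~\cite{HaggkvistJanssen}. The pigeonhole argument in Lemma~\ref{lem:recognise} is in the spirit of Eisenbrand and Shmonin~\cite{EisenbrandShmonin}, and the halving procedure in that lemma is a standard way to build teaching sets; see, e.g.,~\cite{MSWY}. The next section contains the proof.

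\section{The Proof}

Let $G$ be as in Theorem~\ref{th:main}, and let $k=2m$ be whichever of $\chi'(G)$ and $\chi'(G)+1$ is even. From now on, a \emph{colouring} is an edge colouring with the colours $a_0,b_0,\dots,a_{m-1},b_{m-1}$. The \emph{levels} are the integers $0,\dots,m-1$, and an edge has \emph{level} $t$ if its colour is $a_t$ or $b_t$. Two colourings are \emph{equivalent} if they have the same number of edges of each level between each pair of vertices. We begin by constructing the colouring that can be recognised with few questions.

\begin{lem}
\label{lem:recognise}
There are a colouring $\varphi$ of $G$ and sets $P_v$ of levels, for $v\in V(G)$, with
\[|P_v|\leq \log n+4.4\,d\log^2(k+1),\]
that have the following property. Suppose that $\psi$ is a colouring of $G$ such that, for every vertex $v$ and every $p\in P_v$, each of the following sets is the same under $\psi$ as under $\varphi$: the edges at $v$ of level less than $p$, the edges at $v$ of colour $a_p$, and the edges at $v$ of colour $b_p$. Then $\psi$ is equivalent to $\varphi$.
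\end{lem}

\begin{proof}
Let $\Pi$ be the set of pairs of adjacent vertices. We represent a set of edges by its vector of multiplicities in $\mathbb{Z}^\Pi$. Let $\mathcal{C}_j$ be the set of sums of $j$ possibly empty matchings, with $\mathcal{C}_0=\{0\}$. Thus $G\in\mathcal{C}_k$.

For a non-empty interval $J$ of levels, let $t(J)\in J$ be a median, and let $J'$ and $J''$ consist of the elements of $J$ below and above $t(J)$, respectively. Starting with the interval of all levels and repeatedly passing to whichever of $J'$ and $J''$ are non-empty, we obtain a rooted tree of intervals. Since $|J'|,|J''|\leq |J|/2$, at most $\log k$ different depths occur. Every level is equal to $t(J)$ for exactly one $J$.

We work down the tree, assigning a vector $W_J\in\mathcal{C}_{2|J|}$ to each $J$. The root is assigned $G$. A \emph{split} of $J$ is a quadruple
\[(X,A,B,Y)\in\mathcal{C}_{2|J'|}\times\mathcal{C}_1\times\mathcal{C}_1\times\mathcal{C}_{2|J''|}\quad\text{with}\quad X+A+B+Y=W_J.\]
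At least one split exists. We choose one, put $W_{J'}=X$ and $W_{J''}=Y$, and take $A$ and $B$ to be the colour classes of $a_{t(J)}$ and $b_{t(J)}$. These choices define $\varphi$, up to permuting parallel edges.

The split is chosen by the following procedure, which depends on an ordering $\pi$ of $V(G)$. The \emph{view} of a split from a vertex $v$ is the list of the entries of its four vectors on the pairs containing $v$. Start with the set $\mathcal{S}$ of all splits of $J$ and go through the vertices in the order $\pi$. If all members of $\mathcal{S}$ have the same view from the current vertex $v$, do nothing. Otherwise, \emph{mark} $v$ and compare the lexicographically smallest and largest views from $v$ that occur in $\mathcal{S}$. Select whichever occurs less often, taking the smallest in case of a tie, and discard from $\mathcal{S}$ every split with a different view. Exactly one split is left at the end, and this is the one that we choose. The procedure has three properties.
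\begin{enumerate}[(a)]
\item Each marking reduces $|\mathcal{S}|$ by a factor of at least two. Once a vertex has been processed, all members of $\mathcal{S}$ have the same view from it.
\item No other split has the same views as the chosen one from all of the marked vertices. Indeed, such a split is never discarded.
\item The chosen split is not the midpoint of two distinct splits. To see this, suppose that it is the midpoint of two splits which are both in $\mathcal{S}$ just before $v$ is marked. Their views from $v$ average to a lexicographically extreme view, and so both are equal to it. Hence neither split is ever discarded, and they coincide.
\end{enumerate}

Suppose that the splits at all depths less than $j$ have been chosen in this way, using any orderings, and let $J_1,\dots,J_N$ be the intervals at depth $j$. We claim that, for any $z_1,\dots,z_N\in\mathbb{Z}^\Pi$,
\begin{equation}
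\label{eq:independent}
\text{if }W_{J_i}\pm z_i\in\mathcal{C}_{2|J_i|}\text{ for all $i$ and both signs, and }\sum_i z_i=0,\text{ then every }z_i=0.
\end{equation}
For an interval $J$ of depth at most $j$, let $z_J$ be the sum of the $z_i$ with $J_i\subseteq J$, and let $z_\emptyset=0$. If $J$ has depth less than $j$, then $z_J=z_{J'}+z_{J''}$. By induction up the tree, $W_J\pm z_J\in\mathcal{C}_{2|J|}$ for all $J$ of depth at most $j$. Now, $z_J=0$ at the root. If $z_J=0$ for an interval of depth less than $j$ with chosen split $(X,A,B,Y)$, then
\[(X+z_{J'},A,B,Y+z_{J''})\quad\text{and}\quad(X-z_{J'},A,B,Y-z_{J''})\]
are splits of $J$ whose midpoint is the chosen one. So $z_{J'}=z_{J''}=0$ by (c). Induction down the tree proves \eqref{eq:independent}.

Next, let $Z\subseteq V(G)$ and, for each $i$, let $\mathcal{S}_i$ be a non-empty set of splits of $J_i$ that all have the same view from each vertex outside $Z$. We claim that
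\begin{equation}
\label{eq:count}
\prod_{i=1}^N|\mathcal{S}_i|\leq (k+1)^{3d|Z|}.
\end{equation}
Map a choice of one split $(X_i,A_i,B_i,Y_i)$ from each $\mathcal{S}_i$ to the triple $(\sum_i X_i,\sum_i A_i,\sum_i B_i)$. The entries of these three vectors lie in $\{0,\dots,k\}$, since $\sum_iW_{J_i}\leq G$ entrywise. Only the entries on pairs inside $Z$ can vary, and there are at most $d|Z|$ such pairs in $\Pi$. So it suffices to show that the map is injective. Suppose that a second choice $(\tilde X_i,\tilde A_i,\tilde B_i,\tilde Y_i)$ has the same image, and put $z_i=\tilde X_i-X_i$. Then $\sum_iz_i=0$, and both of
\[W_{J_i}+z_i=\tilde X_i+A_i+B_i+Y_i\quad\text{and}\quad W_{J_i}-z_i=X_i+\tilde A_i+\tilde B_i+\tilde Y_i\]
belong to $\mathcal{C}_{2|J_i|}$. By \eqref{eq:independent}, $\tilde X_i=X_i$ for all $i$. The same argument gives $\tilde A_i=A_i$ and $\tilde B_i=B_i$, and then $\tilde Y_i=Y_i$. This proves \eqref{eq:count}.

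We now select the orderings to be used at depth $j$. Put $L=3d\log(k+1)$. Let $c_\pi(v)$ be the number of indices $i$ for which $v$ would be marked if the procedure were run on $J_i$ with the ordering $\pi$. If $Z$ is a final segment of $\pi$, then we can apply \eqref{eq:count} to the sets of splits that remain just before $Z$ is reached. Together with (a), this gives
\[\sum_{v\in Z}c_\pi(v)\leq L|Z|.\]
Given any weights $w(v)\geq0$, let $\pi$ list the vertices in non-decreasing order of weight. Then $w$ is a non-negative combination of indicator functions of final segments of $\pi$, and so $\sum_vw(v)c_\pi(v)\leq L\sum_vw(v)$. By the minimax theorem, there is therefore a probability distribution on orderings under which $\mathbb{E}\,c_\pi(v)\leq L$ for every $v$. We run the procedure on $J_1,\dots,J_N$ with independent orderings drawn from this distribution.

Let $P_v$ be the set of levels $t(J)$ such that $v$ is marked for $J$. Conditional on the choices at smaller depths, the number $\xi$ of marks that $v$ receives at depth $j$ is a sum of independent indicator variables whose means $p_1,\dots,p_N$ add up to at most $L$. Its conditional law thus satisfies $\mathbb{E}\,2^\xi=\prod_i(1+p_i)\leq e^L$. Hence $\mathbb{E}\sum_v2^{|P_v|}\leq ne^{L\log k}$, and there is an outcome in which every vertex has
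\[|P_v|\leq\log n+L\log k\cdot\log e\leq\log n+4.4\,d\log^2(k+1).\]

Finally, let $\psi$ be as in the statement. We show, by induction on the depth of $J$, that the edges with level in $J$ under $\psi$ have vector $W_J$, and that the edges with level less than $\min J$ have the same vector under $\psi$ as under $\varphi$. Both assertions hold at the root. If they hold for $J$, then $\psi$ determines a split $(X,A,B,Y)$ of $J$. Let $v$ be marked for $J$. On the pairs containing $v$, the hypothesis on $\psi$ with $p=t(J)$ shows that $A$ and $B$ agree with the chosen split. It also shows that $X$ agrees, after we subtract the edges of level less than $\min J$. Since the four vectors sum to $W_J$, so does $Y$. By (b), the split determined by $\psi$ is the chosen one, which gives both assertions for $J'$ and $J''$. In particular, every colour class has the same vector under $\psi$ as under $\varphi$, and so the two colourings are equivalent.
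\end{proof}

We turn to the polynomials. Fix an ordering of $E(G)$ and associate a variable $x_e$ with each edge $e$. For a set $S$ of edges and a set $R$ of $|S|$ non-negative integers, let
\[D(S,R)=\det\left(x_e^{\,r}\right)_{e\in S,\ r\in R},\]
with rows and columns in increasing order. The empty determinant is $1$. For a spanning submultigraph $H$ of $G$, let $H(v)$ be the set of edges of $H$ at $v$. A \emph{rank system} for $H$ consists of a set $R_v$ of $|H(v)|$ non-negative integers, called \emph{ranks}, for each vertex $v$. Its \emph{polynomial} is
\[f=\prod_{v}D(H(v),R_v).\]
The terms in the expansion of $f$ correspond to \emph{rankings}, by which we mean choices of a bijection $H(v)\to R_v$ at every vertex. The sign of a term is the product of the signs of these bijections, and the exponent of $x_e$ is the sum of the two ranks of $e$.

The Combinatorial Nullstellensatz~\cite{Alon} states that, if a complex polynomial of total degree $\sum_e\gamma_e$ has a non-zero coefficient at $\prod_ex_e^{\gamma_e}$, then it does not vanish identically on any product of sets $L_e\subseteq\mathbb{C}$ with $|L_e|>\gamma_e$. Our polynomial $f$ is homogeneous, and it vanishes whenever two edges with a common endpoint are given the same value. Therefore, if some monomial with all exponents less than $K$ has a non-zero coefficient in $f$, then $\chi'_\ell(H)\leq K$.

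The next lemma shows how a monomial can put a question to a vertex, provided that the level in question is absent from that vertex. Given sets $P_v$ of levels, define, for each integer $t$, vertex $v$ and edge $e=uv$,
\[\eta_v(t)=|\{p\in P_v:p<t\}|\quad\text{and}\quad\delta_e(t)=\eta_u(t)+\eta_v(t).\]
Given also a colouring $\varphi$ of $H$, let $\delta_e^*$ be the value of $\delta_e$ at the level of $e$, and let $I_e$ be the set of levels $t$ with $\delta_e(t)=\delta_e^*$. If $e$ is incident with $v$ and $p\in P_v$, then $\delta_e(s)<\delta_e(s')$ whenever $s\leq p<s'$. So either every element of $I_e$ is at most $p$, in which case we say that $e$ \emph{precedes} $p$, or every element of $I_e$ exceeds $p$. A colouring $\psi$ of $H$ \emph{imitates} $\varphi$ if every vertex sees the same set of colours under $\psi$ as under $\varphi$, and the level of each edge $e$ under $\psi$ lies in $I_e$.

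\begin{lem}
\label{lem:monomial}
Let $\varphi$ be a colouring of $H$ in which, for every vertex $v$, no edge at $v$ has its level in $P_v$. Suppose that every colouring which imitates $\varphi$ is equivalent to $\varphi$. Then $H$ has a rank system with all $R_v\subseteq\{0,\dots,k-1\}$ whose polynomial has a non-zero coefficient at
\[\prod_{e\in E(H)}x_e^{\,k-1-\delta_e^*}.\]
\end{lem}

\begin{proof}
Order the colours. The \emph{sign} of a colouring is the product, over all $v$, of the sign of the permutation that sorts the colours on $H(v)$. We first check that every $\psi$ which imitates $\varphi$ has the same sign as $\varphi$. Exchanging the colours of two parallel edges changes the signs at two vertices, and so it preserves the product. It also preserves the set of colours seen at each vertex. As $\psi$ is equivalent to $\varphi$, we may thus assume that each edge has the same level in both. The edges of a given level form disjoint paths and even cycles, possibly of length two. The two colourings agree on each path, because they show the same colours at its ends. On each cycle, they either agree or differ by a swap of the two colours, which changes the signs at an even number of vertices. So the signs are equal.

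Regard the colours as a basis of a complex vector space $U$. For each level $t$, define the two \emph{slots} of level $t$ by
\[\alpha_t=\frac{a_t+\mathrm{i}\,b_t}{\sqrt2}\quad\text{and}\quad\beta_t=\frac{a_t-\mathrm{i}\,b_t}{\sqrt2}.\]
The slots form a second basis of $U$, which we order as $\alpha_0,\dots,\alpha_{m-1},\beta_{m-1},\dots,\beta_0$. To each edge $e$ of $H$, attach the symmetric tensor
\begin{equation}
\label{eq:tensor}
\sum_{t\in I_e}(a_t\otimes a_t+b_t\otimes b_t)=\sum_{t\in I_e}(\alpha_t\otimes\beta_t+\beta_t\otimes\alpha_t),
\end{equation}
with one tensor factor at each end of $e$. Take the tensor product over all edges and then, at each vertex $v$, the exterior product of the factors at $v$ in the order of the edges. The result is an element
\[\Theta\in\bigotimes_v\textstyle\bigwedge^{|H(v)|}U.\]

Expand $\Theta$ using the left side of \eqref{eq:tensor}. The coordinate indexed by the sets of colours that the vertices see under $\varphi$ is the sum of the signs of the colourings which imitate $\varphi$. This is non-zero, by the first paragraph. The change of basis preserves the number of vectors of each level in an exterior product. Hence $\Theta$ also has a non-zero coordinate in the basis of slots, indexed by sets $(S_v)_{v\in V(G)}$ of slots, such that $|S_v|=|H(v)|$ and $S_v$ has no slot with level in $P_v$.

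A \emph{placement} is a choice of a bijection $H(v)\to S_v$ at every vertex. An edge $e$ is \emph{aligned} in a placement if it occupies $\alpha_t$ at one end and $\beta_t$ at the other, for some $t\in I_e$. A placement is aligned if all edges are. By the right side of \eqref{eq:tensor}, our non-zero coordinate is the sum of the signs of the aligned placements. In particular, an aligned placement exists, which has two consequences.
\begin{enumerate}[(i)]
\item For each $t$, equally many of the sets $S_v$ contain $\alpha_t$ as contain $\beta_t$.
\item For each $p\in P_v$, the number of edges at $v$ that precede $p$ is equal to the number of slots in $S_v$ of level less than $p$.
\end{enumerate}

For each vertex $v$ and each level $t\notin P_v$, define
\[r_v(\alpha_t)=t-\eta_v(t)\quad\text{and}\quad r_v(\beta_t)=k-1-t-\eta_v(t).\]
The function $t-\eta_v(t)$ is non-decreasing, and it increases by one from $t$ to $t+1$ if $t\notin P_v$. The function $k-1-t-\eta_v(t)$ is strictly decreasing, and $r_v(\alpha_t)<r_v(\beta_t)$ because $2t<k-1$. So $r_v$ is strictly increasing in our order of the slots, and its values lie in $\{0,\dots,k-1\}$. Put $R_v=r_v(S_v)$. This identifies placements with rankings and preserves their signs. The ranks of an aligned edge $e$ add up to $k-1-\delta_e^*$. To finish the proof, it is enough to show, conversely, that a placement in which the ranks of every edge $e$ add up to $k-1-\delta_e^*$ is aligned.

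Fix such a placement. Assume inductively that all slots of level less than $t$ are occupied by aligned edges. Let $e=uv$ be an edge that occupies $\beta_t$ at $v$. By the inductive assumption, its slot at $u$ has level at least $t$.

Let $w\in\{u,v\}$ and let $p\in P_w$ with $p\leq t$. The slots of $S_w$ of level less than $p$ are occupied by aligned edges, and these edges precede $p$. By (ii), they are all of the edges at $w$ that precede $p$. Since $e$ is not among them, every element of $I_e$ exceeds $p$. This holds for all such $w$ and $p$, and so
\[\delta_e^*\geq\eta_u(t+1)+\eta_v(t+1).\]
As $t\notin P_v$, we have $\eta_v(t+1)=\eta_v(t)$. The rank of $e$ at $u$ is therefore
\begin{equation}
\label{eq:rank}
k-1-\delta_e^*-r_v(\beta_t)=t+\eta_v(t)-\delta_e^*\leq t-\eta_u(t+1).
\end{equation}
Every slot of $S_u$ of level greater than $t$ has rank at least $t+1-\eta_u(t+1)$, which is too large. So the slot of $e$ at $u$ has level $t$. In particular, $t\notin P_u$, and the right side of \eqref{eq:rank} is $r_u(\alpha_t)$. It follows that $e$ occupies $\alpha_t$ at $u$ and that equality holds in \eqref{eq:rank}. Thus $\delta_e^*=\delta_e(t)$, and $e$ is aligned.

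We have shown that every edge occupying a slot $\beta_t$ is aligned. By (i), these edges also occupy all of the slots $\alpha_t$. This completes the induction.
\end{proof}

To apply Lemma~\ref{lem:monomial} to the colouring from Lemma~\ref{lem:recognise}, we will have to delete some edges. The deleted edges may form a multigraph of large maximum degree, and so we cannot just colour them greedily. The last lemma puts them back at a cost that depends only on their degeneracy.

\begin{lem}
\label{lem:restore}
Let $G$ be the edge-disjoint union of spanning submultigraphs $H$ and $F$, where $F$ has an acyclic orientation with all outdegrees at most $q$. Suppose that $H$ has a rank system with all $R_v\subseteq\{0,\dots,k-1\}$ whose polynomial has a non-zero coefficient at $\prod_{e\in E(H)}x_e^{\gamma_e}$, where $k-1-q\leq\gamma_e\leq k-1$ for all $e$. Then $\chi'_\ell(G)\leq k+4q$.
\end{lem}

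\begin{proof}
Let $O_v$ be the set of edges of $F$ directed out of $v$. To each edge $e$ of $F$ directed into $v$, assign a number $r_e\in\{0,\dots,k-1\}\setminus R_v$, using distinct numbers for distinct edges into $v$. This is possible because $v$ has degree at most $k$ in $G$. Let $R_v^+$ be $R_v$ together with these numbers. Define the \emph{small} and \emph{large} ranks at $v$ to be the elements of
\[T_v=\{0,\dots,|O_v|-1\}\quad\text{and}\quad T'_v=\{2q+r:r\in R_v^+\},\]
respectively. The sets $T_v\cup T_v'$ form a rank system for $G$. Let $f$ be its polynomial.

Let $Q$ be the coefficient of $\prod_{e\in E(H)}x_e^{\gamma_e+4q}$ in $f$, which is a polynomial in the variables of $F$. Let $Q'$ be the part of $Q$ consisting of the monomials in which every variable of $F$ has exponent at least $2q$.

Consider a ranking that contributes to $Q'$. An edge with a small rank has exponent at most $(q-1)+(2q+k-1)=k+3q-2$, whereas $\gamma_e+4q\geq k+3q-1$. So no edge of $H$ has a small rank. An edge with two small ranks has exponent less than $2q$, and so each edge of $F$ has at most one. There are $|E(F)|$ small ranks altogether, and hence each edge of $F$ has exactly one. Directing each edge of $F$ away from the end at which its rank is small gives an orientation with the same outdegrees as the given one. These two orientations are equal, since the edges on which they differed would contain a directed cycle. Thus, at every vertex $v$, the small ranks go to the edges of $O_v$. Conversely, in any ranking with this property, all edges of $F$ have exponent at least $2q$.

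By Laplace expansion, it follows that
\[Q'=\pm\, Q_0\prod_vD(O_v,T_v),\]
where $Q_0$ is the coefficient of $\prod_{e\in E(H)}x_e^{\gamma_e+4q}$ in $\prod_vD(G(v)\setminus O_v,T'_v)$. In this last product, the variable of an edge of $F$ occurs only in the determinant at its head. Therefore, the coefficient of $\prod_{e\in E(F)}x_e^{2q+r_e}$ in $Q_0$ is, up to sign, the coefficient of $\prod_{e\in E(H)}x_e^{\gamma_e}$ in $\prod_vD(H(v),R_v)$. So $Q_0\neq0$. The factors $D(O_v,T_v)$ are non-zero Vandermonde determinants, and hence $Q'\neq0$.

All exponents in $Q'$ are at most $k+3q-2$, and $\gamma_e+4q\leq k+4q-1$ for every edge $e$ of $H$. Thus $f$ has a non-zero coefficient at a monomial whose exponents are all less than $k+4q$.
\end{proof}

We can now prove Theorem~\ref{th:main}. Take $\varphi$ and the sets $P_v$ from Lemma~\ref{lem:recognise}, and let $h=\max_v|P_v|$. Let $F$ consist of the edges $e$ that have an endpoint $v$ for which the level of $e$ lies in $P_v$, and let $H=G-E(F)$.

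Let us check that the restriction of $\varphi$ to $H$ satisfies the hypotheses of Lemma~\ref{lem:monomial}. By construction, no edge of $H$ at $v$ has its level in $P_v$. Suppose that $\psi$ imitates this restriction. Extend $\psi$ to $G$ by colouring $F$ as in $\varphi$. The extension is a colouring, because each vertex sees the same colours on $H$ under $\psi$ as under $\varphi$. Let $v$ be a vertex and let $p\in P_v$. In both colourings, the edges at $v$ of level $p$ all belong to $F$, where the colourings agree. Also, in both colourings, an edge of $H$ at $v$ has level less than $p$ if and only if it precedes $p$. So Lemma~\ref{lem:recognise} shows that the extension is equivalent to $\varphi$. As they agree on $F$, their restrictions to $H$ are equivalent too. Lemma~\ref{lem:monomial} now provides a rank system for $H$ with ranks in $\{0,\dots,k-1\}$, and a monomial with non-zero coefficient whose exponents lie between $k-1-2h$ and $k-1$.

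Charge each edge of $F$ to an endpoint $v$ for which its level lies in $P_v$. Each vertex is charged at most $2h$ times, and so every non-empty submultigraph of $F$ has a vertex of degree at most $4h$. Repeatedly deleting such a vertex, and directing its remaining edges away from it, gives an acyclic orientation of $F$ with outdegrees at most $4h$. By Lemma~\ref{lem:restore} with $q=4h$,
\[\chi'_\ell(G)\leq k+16h\leq\chi'(G)+1+70.4\,d\log^2(\chi'(G)+2)+16\log n.\]
Since $d\log^2(\chi'(G)+2)\geq1$, Theorem~\ref{th:main} follows.

The polynomial in Lemma~\ref{lem:restore} is divisible by the graph polynomial of the line graph of $G$. So the bound in Theorem~\ref{th:main} also holds for the Alon--Tarsi number of the line graph and hence, by a theorem of Schauz~\cite{Schauz}, for online list edge colouring.

The number of vertices enters the proof in only one place, namely when the random orderings in Lemma~\ref{lem:recognise} are required to work for all vertices at once. It would be interesting to remove the term $\log n$, which is what prevents Theorem~\ref{th:main} from improving on Kahn's bound when $n$ is exponentially large in $\Delta$. Removing the dependence on $d$ seems to require a different idea, as one should not expect a few questions per vertex to determine a colouring of a dense simple graph. Is there an absolute constant $C$ such that $\chi'_\ell(G)\leq\chi'(G)+C$ for every multigraph $G$, or at least for every planar one?

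\begin{ai}
The arguments and the text of this paper were produced by an AI system. The proofs have not been checked by a human or by a proof assistant.
\end{ai}

\end{document}
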